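\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,hyperref}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\bar x}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sS}{\mathsf S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ob}{\Omega^b_\ep}
\newcommand{\Res}{\mathrm{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Effective interface laws and sharp error estimates for Stokes flow through a thin porous elastic layer of arbitrary stiffness}
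\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study instationary Stokes flow in two bulk domains separated by a periodic porous elastic layer whose thickness and period are of order $\ep$. For a solid of stiffness $\kappa=\ep^{-\gamma}$ with $\gamma=1,3$, Gahn and Neuss-Radu derived effective interface laws by compactness arguments. We allow every $\kappa>0$ and show that a single effective model approximates the microscopic flow in the energy norm with error $C\sqrt\ep$, where $C$ does not depend on $\kappa$.

For $\kappa=\ep^{-\gamma}$ we identify the limit problem for all $\gamma\in\R$ and give a rate of convergence. There are seven regimes, and at the critical values $\gamma=-1,1,3$ the rate is $\sqrt\ep$. For $\gamma=-1$ the interface law has memory, and for $\gamma\le-1$ the normal velocity jumps. The order $\sqrt\ep$ cannot be improved, for any $\gamma$ and any admissible microstructure. No spatial smoothness of the force, the elasticity tensor or the effective solution is assumed.
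\end{abstract}

\section{Introduction}

Thin porous membranes which deform under the flow passing through them are found in filters, biological barriers and microfluidic devices. If thickness and pore size are of a small order $\ep$, one would like to replace the membrane by an interface $\Sigma$ with effective transmission conditions. To do so reliably, one has to know which law belongs to a given material and how large the error is.

For rigid porous media, J\"ager and Mikeli\'c \cite{JM} justified the law of Beavers and Joseph by boundary layers and error estimates. For a thin elastic layer, Gahn, J\"ager and Neuss-Radu \cite{GJN1} obtained an impermeable Kirchhoff-Love plate. A scaling of the pore flow which permits a flux across $\Sigma$ was treated by Gahn and Neuss-Radu, first for a rigid solid \cite{GN1} (see \cite{Kn} for numerical results) and then for an elastic one \cite{GN2}. The latter paper is our starting point. There the elastic stress carries the factor $\kappa=\ep^{-\gamma}$ with $\gamma=1$ or $\gamma=3$. Its Theorems 1 and 2 show that the bulk velocity converges in $L^2$, the pressure weakly, and the displacement in the two-scale sense. The limit is a Stokes problem with Navier-slip-type conditions, coupled to a membrane or a plate equation. The proofs give no rate. We know of no error estimate for this model and of no result for other values of $\gamma$.

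In this paper we keep the geometry and the equations of \cite{GN2} and let $\kappa>0$ be arbitrary. The layer has three stiffnesses: $\kappa/\ep$ against deformation of a single cell, $\kappa\ep$ against stretching, and $\kappa\ep^3$ against bending. Our effective model retains all three. We compare it directly with the microscopic problem, and afterwards obtain all limit problems from it. The contributions are:
\begin{itemize}
\item an error estimate of order $\sqrt\ep$ in the energy norm, uniform in $\kappa\in(0,\infty)$ and in the force (Theorem \ref{thm1});
\item the interface law and a rate for every $\gamma\in\R$, with the rate $\sqrt\ep$ in the two cases of \cite{GN2} (Theorem \ref{thm2});
\item a matching lower bound of order $\sqrt\ep$ (Theorem \ref{thm3}).
\end{itemize}

There are two main difficulties. First, the regularity of the effective solution is limited by the edges of the domain, and it must be controlled uniformly in $\kappa$. We combine the Laplace transform with Savar\'e's method of difference quotients \cite{Sa}. Second, the natural two-scale approximation is not divergence free in the pores. Its defect is removed through the bulk at long wavelengths and by a tangential flow inside the layer at short wavelengths.

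The smoothed two-scale substitution which we use is a variant of those of Zhikov and Pastukhova \cite{ZP} and Griso \cite{Gr}. Approximating a degenerating family by one two-scale problem is in the spirit of \cite{CKS}. For periodic plates without fluid, see \cite{GKOS} and the sharp estimates in \cite{CV}. Memory effects in fluid-solid mixtures are classical \cite{SP,GM}; see also \cite{CH}. For elastic waves crossing a voided layer, the three critical scalings, with memory in the softest one, were treated without rates in \cite{GLP}.

Section \ref{sec:micro} contains the microscopic model and Section \ref{sec:main} the main results. In Section \ref{sec:apriori} we prove \textit{a priori} estimates, and in Section \ref{sec:error} the error estimate. The limit problems are derived in Section \ref{sec:limit} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:concl} discusses the interface laws. The auxiliary results \ref{Adiv}--\ref{Api} are collected in the appendix.

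\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic geometry}

Let $\Sigma\subset\R^2$ be a rectangle with vertices in $\mathbb Z^2$, let $H>0$, and let $\ep^{-1}\in\mathbb N$ be large in terms of $\Sigma$ and $H$. We put
\[
\Omega=\Sigma\times(-H,H),\quad \Omega^+=\Sigma\times(0,H),\quad \Omega_\ep^+=\Sigma\times(\ep,H),\quad \Omega^M_\ep=\Sigma\times(-\ep,\ep).
\]
The mirror images of $\Omega^+$ and $\Omega_\ep^+$ are $\Omega^-$ and $\Omega^-_\ep$. The bulk regions are $\Omega^b=\Omega^+\cup\Omega^-$ and $\ob=\Omega^+_\ep\cup\Omega^-_\ep$.

The cell $Z=Y\times(-1,1)$, $Y=(0,1)^2$, has top and bottom $S^\pm$. It is divided by an interface $\Gamma$ into connected Lipschitz domains $Z_s$ (solid) and $Z_f$ (fluid) with periodic lateral boundaries, and $\overline{Z_s}\cap S^\pm=\emptyset$. Repeating $\ep Z_s$ and $\ep Z_f$ periodically gives the parts $\Omega_\ep^{M,s}$ and $\Omega_\ep^{M,f}$ of the layer. These two sets and the fluid domain $\Omega^f_\ep=\Omega\setminus\overline{\Omega^{M,s}_\ep}$ are assumed to be connected and Lipschitz. All of this is as in \cite{GN2}.

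\subsection{Notations}

We write $x=(\x,x_3)$, $\hat U=(U_1,U_2)$, $\jump\phi=\phi^+-\phi^-$, and $D$ for the symmetric gradient. A dot is a time derivative, $\#$ indicates $Y$-periodicity, and $\mean W$ is the mean of $W$ over $Z_s$. Functions are extended by zero to $\x\notin\Sigma$. The $L^2$-product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, with the domain as an index if needed. In the layer we use $(\phi,\psi)_M=\ep^{-1}\int_{\Omega^M_\ep}\phi\cdot\psi$, its restrictions $(\cdot,\cdot)_{M,f}$ and $(\cdot,\cdot)_{M,s}$ to the two phases, and
\[
\tn\phi=\|\phi\|_{H^1(\ob)}+\|\phi\|_M+\|\ep\nabla\phi\|_M .
\]
Constants in $\ls$ and $O(\cdot)$ depend only on the geometry, the elasticity tensor and the final time. \emph{They never depend on $\ep$ or $\kappa$.}

For $-1\le s\le2$ let $\tilde H^s$ be the space of elements of $H^s(\R^2)$ supported in $\overline\Sigma$, with norm $\|\cdot\|_s$. For displacements depending on $y\in Z$ this norm is taken with values in $H^1(Z)$, for stresses with values in $L^2$. The $\tilde H^s$ form a Hilbert interpolation scale \cite{CHM}. The spectral cut-offs $\sS_h$, $h>0$, of its generator satisfy
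\begin{equation}\label{cut}
\|(1-\sS_h)\Xi\|_{s'}\ls h^{s-s'}\|\Xi\|_s,\qquad \|\sS_h\Xi\|_s\ls h^{s'-s}\|\Xi\|_{s'}\qquad(s'\le s).
\end{equation}
A map $a(\x)=\alpha\x+\beta$ has \emph{size} $h$ if $|\alpha-1|+|\beta|\le h$. For small $h$ we define
\[
\omega_h(\Xi)=h\|\Xi\|+\sup\{\|\Xi\circ a-\Xi\|:\ a\text{ of size }h\},\qquad\omega=\omega_\ep ,
\]
where $a$ acts on $\x$ only. We have $\omega_{Ch}\ls\omega_h$ and, by interpolation,
\begin{equation}\label{shift}
\|\Xi\circ a-\Xi\|_{H^{s'}(\R^2)}\ls h^{s-s'}\|\Xi\|_s\qquad(0\le s-s'\le1).
\end{equation}

Let $\rho$ be the convolution of $(1-|y_1|)_+(1-|y_2|)_+$ with a smooth even probability density supported in $(-1,1)^2$, and let $\rho_\ep=\ep^{-2}\rho(\cdot/\ep)$. Then
\begin{equation}\label{mom}
\sum_{k\in\mathbb Z^2}\rho(k+\bar y)=1,\qquad\sum_{k\in\mathbb Z^2}(k+\bar y)\rho(k+\bar y)=0 .
\end{equation}
Moreover, for $j\ge1$,
\begin{equation}\label{moll}
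\begin{gathered}
\|\Xi-\rho_\ep*\Xi\|+\ep^j\|\nabla_{\x}^j\rho_\ep*\Xi\|\ls\omega(\Xi),\\
|(\Xi,\ep\nabla_{\x}\Xi')|\ls\omega(\Xi)\big(\|\Xi'\|+\ep\|\nabla_{\x}\Xi'\|\big).
\end{gathered}
\end{equation}
The second line follows from the first by splitting $\Xi$. A two-scale function is transferred to the layer by
\[
(J\Xi)(x)=\int_{\R^2}\rho_\ep(\x-\bar z)\,\Xi(\bar z,x/\ep)\,d\bar z .
\]
By \eqref{mom}, $\|J\Xi\|_M\le\|\Xi\|$. Also $\ep\nabla J=J\nabla_\ep$ with $\nabla_\ep=\nabla_y+\ep\nabla_{\x}$, and $J$ commutes with multiplication by periodic coefficients. Finally,
\[
\theta(x)=(\x,\pm\ep+(1-\ep/H)x_3)
\]
maps $\Omega^\pm$ onto $\Omega^\pm_\ep$.

\subsection{The microscopic problem}

For $\kappa>0$ and $t\in(0,T)$ we consider
\begin{align*}
\partial_tv_\ep-\nabla\cdot D(v_\ep)+\nabla p_\ep&=f&&\text{in }\ob,\\
\partial_tv_\ep-\ep\nabla\cdot D(v_\ep)+\ep^{-1}\nabla p_\ep&=0&&\text{in }\Omega_\ep^{M,f},\\
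\nabla\cdot v_\ep&=0&&\text{in }\Omega_\ep^f,\\
\partial_{tt}u_\ep-\kappa\nabla\cdot(A(x/\ep)D(u_\ep))&=0&&\text{in }\Omega_\ep^{M,s}.
\end{align*}
Velocities and tractions are continuous across all interfaces. The traction vanishes at $x_3=\pm H$, the fields $v_\ep$ and $u_\ep$ vanish on the lateral boundary, and the initial values are zero.

\medskip\noindent\textbf{Assumptions on the data:} $f\in H^1((0,T),L^2(\Omega))^3$, with norm $\|f\|_*$; we do not require $f(0)=0$. The periodic tensor $A\in L^\infty(Z_s)$ has the usual symmetries and is uniformly positive definite on symmetric matrices.

\medskip
We put $u_\ep=\int_0^tv_\ep$ in the fluid and $\mu=\kappa/\ep$, $m=\kappa\ep$. Let $\cV_\ep$ consist of all $\phi\in H^1(\Omega)^3$ which vanish on the lateral boundary and are divergence free in $\Omega^f_\ep$. Define
\begin{align*}
d_\ep(w,\phi)&=(Dw,D\phi)_{\ob}+(\ep Dw,\ep D\phi)_{M,f},\\
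k_\ep(w,\phi)&=\mu\,(A(x/\ep)\ep Dw,\ep D\phi)_{M,s}.
\end{align*}
For quadratic forms we write the argument only once. A weak solution is a function $u_\ep\in H^1((0,T),\cV_\ep)\cap H^2((0,T),L^2(\Omega))^3$ with $u_\ep(0)=\dot u_\ep(0)=0$ and
\begin{equation}\label{micro}
(\ddot u_\ep,\phi)_\Omega+d_\ep(\dot u_\ep,\phi)+k_\ep(u_\ep,\phi)=(f,\phi)_{\ob}\qquad\text{for all }\phi\in\cV_\ep .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The effective model for arbitrary stiffness}

Let $\cN$ be the space of $\phi\in H^1_\#(Z)^3$ which are divergence free in $Z_f$ and constant on each of $S^\pm$. Let $\cH$ be the space of triples $\Phi=(\phi^+,\phi^M,\phi^-)$ such that
\begin{itemize}
\item $\phi^\pm\in H^1(\Omega^\pm)^3$ is divergence free and vanishes on the lateral boundary;
\item $\phi^M\in L^2(\Sigma,\cN)$ and $\phi^M|_{S^\pm}=\phi^\pm|_\Sigma$.
\end{itemize}
The bulk part of $\Phi$ is denoted by $\phi$. For $X=(u^+,W,u^-)\in\cH$ we put
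\[
d(X,\Phi)=(Du,D\phi)_{\Omega^b}+(D_yW,D_y\phi^M)_{\Sigma\times Z_f},\qquad U=\mean W,\qquad v=\dot u .
\]

Let $\tilde y_3=y_3-\mean{y_3}$. For a pair $E=(E',E'')$ of symmetric $2\times2$ matrices, let $\chi E\in H^1_\#(Z_s)^3$ be the function with mean zero for which
\[
\cM E:=E'-\tilde y_3E''+D_y(\chi E)\quad\text{satisfies}\quad(A\cM E,D_y\phi)_{Z_s}=0\ \text{ for all }\phi\in H^1_\#(Z_s)^3 .
\]
The plate energy, the plate strain and the space of clamped displacements are
\begin{gather*}
Q(E,\tilde E)=(A\cM E,\cM\tilde E)_{\Sigma\times Z_s},\qquad E_\ep(U)=(D_{\x}\hat U,\ep\nabla^2_{\x}U_3),\\
\cP=H^1_0(\Sigma)^2\times H^2_0(\Sigma).
\end{gather*}
We also use $E_0$ and $E_1$, obtained by replacing $\ep$ with $0$ and $1$. The form $Q$ is positive definite, see \ref{Akorn}.

All our effective problems share the following \emph{balance law}. We look for $X\in H^1((0,T),\cH)$ with $\dot v\in L^2$, $X(0)=0$, $v(0)=0$, a solid stress $\sigma\in L^2((0,T)\times\Sigma\times Z_s)$ and a force $F\in L^2((0,T)\times\Sigma)^3$, such that for all $\Phi\in\cH$
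\begin{equation}\label{bal}
(\dot v,\phi)+d(\dot X,\Phi)+(\sigma,D_y\phi^M)_{\Sigma\times Z_s}+(F,\mean{\phi^M})_\Sigma=(f,\phi).
\end{equation}
In particular, $v$ solves the Stokes equations in $\Omega^\pm$ with zero traction at $x_3=\pm H$. This determines the bulk pressure $p$. The effective model for stiffness $\kappa$ consists of \eqref{bal}, the condition $U\in H^1((0,T),\cP)$, and
\begin{equation}\label{law}
\sigma=\mu AD_yW,\qquad(F,\Psi)=m\,Q(E_\ep(U),E_\ep(\Psi))\quad\text{for all }\Psi\in\cP .
\end{equation}
We measure the error by
\begin{multline*}
\mathcal E_\ep(X)=\sup_{t<T}\Big(\|v_\ep-v\|_{\ob}+\Big\|\int_0^t(p_\ep-p)\Big\|_{\ob}\Big)\\
+\Big(\int_0^T\|\nabla(v_\ep-v)\|^2_{\ob}+\|v_\ep-J\dot W\|_{M,f}^2+\|\ep\nabla v_\ep-J\nabla_y\dot W\|^2_{M,f}\,dt\Big)^{1/2}.
\end{multline*}

\begin{theorem}\label{thm1}
For every $\kappa>0$ the problem \eqref{bal}, \eqref{law} has a unique solution $X$, and
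\[
\mathcal E_\ep(X)\le C\sqrt\ep\,\|f\|_*
\]
with $C$ independent of $\ep$, $\kappa$ and $f$. If $\kappa\ge\ep$, the same bound holds for the $L^2(0,T)$-norm of
\[
\|u_\ep-JW\|_{M,s}+\sqrt\mu\,\big\|\ep Du_\ep-J\big(D_yW+\ep\cM E_\ep(U)\big)\big\|_{M,s}.
\]
\end{theorem}

\subsection{The case $\kappa=\ep^{-\gamma}$}

The limit problem consists of \eqref{bal} for $(X_0,\sigma_0,F_0)$, one law for the cell and one law for the plate:
\begin{center}
\begin{tabular}{lll}
\hline
cell&$\gamma<-1$&$\sigma_0=0$\\
&$\gamma=-1$&$\sigma_0=AD_yW_0$\\
&$\gamma>-1$&$D_yW_0=0$ in $Z_s$\\
\hline
plate&$\gamma<1$&$F_0=0$\\
&$\gamma=1$&$(F_0,\Psi)=Q(E_0(U_0),E_0(\Psi))$\\
&$1<\gamma<3$&$\hat U_0=0$, $F_{0,3}=0$\\
&$\gamma=3$&$\hat U_0=0$, $(F_{0,3},\Psi_3)=Q(E_1(\hat u_1,U_{0,3}),E_1(\Psi))$\\
&$\gamma>3$&$U_0=0$\\
\hline
\end{tabular}
\end{center}
Here $\Psi\in\cP$ is arbitrary. For $\gamma=1$ we require $\hat U_0\in H^1((0,T),H^1_0(\Sigma))^2$. For $\gamma=3$ there is an additional unknown $\hat u_1$, and $(\hat u_1,U_{0,3})\in H^1((0,T),\cP)$. Section \ref{sec:concl} describes the resulting interface laws. Put
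\[
r(\gamma)=\tfrac14\min\big\{2,\ \mathrm{dist}\big(\gamma,\{-1,1,3\}\setminus\{\gamma\}\big)\big\}>0 .
\]
Thus $r(\gamma)=\frac12$ for $\gamma\in\{-1,1,3\}$, for $\gamma\le-3$ and for $\gamma\ge5$.

\begin{theorem}\label{thm2}
Let $\gamma\in\R$ and $\kappa=\ep^{-\gamma}$. The limit problem has a solution. Its parts $v_0$ and $W_0|_{Z_f}$ are unique, and for $\gamma\ge-1$ so is $W_0$. We have
\[
\mathcal E_\ep(X_0)\le C\ep^{r(\gamma)}\|f\|_* .
\]
For $\gamma>-1$ the same bound holds for the $L^2(0,T)$-norm of $\|u_\ep-U_0\|_{M,s}$. For $\gamma=3$ it also holds for that of
\[
\big\|\ep^{-1}\hat u_\ep-\hat u_1+(x_3/\ep-\mean{y_3})\nabla_{\x}U_{0,3}\big\|_{M,s}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $\gamma\in\R$, $\kappa=\ep^{-\gamma}$ and $0\ne\psi\in C_0^\infty(\Sigma)$. Let $f=0$ in $\Omega^-$. In $\Omega^+$ let $f=(\partial_2\psi,-\partial_1\psi,0)$ if $\gamma>-1$, and $f=\psi e_3$ if $\gamma\le-1$. Then
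\[
\liminf_{\ep\to0}\ \ep^{-1/2}\|\nabla(v_\ep-v)\|_{L^2((0,T)\times\Omega^+_\ep)}>0,
\]
and the same is true with $v_0$ in place of $v$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item For $\gamma=1,3$, test functions with $\phi^M$ constant in $Z_s$ turn \eqref{bal} into the two-scale identities of \cite[Sections 6, 7]{GN2}. Hence the limits are those found there. For $\gamma=3$ the in-plane displacement of \cite{GN2} is our $\hat u_1+\mean{y_3}\nabla_{\x}U_{0,3}$. In accordance with those identities, the plate coefficients are taken without the factor $|Z_s|^{-1}$ printed in \cite{GN2}.
\item The estimates are uniform in $f$. They therefore apply to the $\ep$-dependent, weakly convergent forces of \cite{GN2}, whether these are constant in time or bounded in $H^1((0,T),L^2)$.
\item If $f\in H^2((0,T),L^2)$ and $f(0)=0$, the theorems apply to $\dot f$. They then bound the error of the pressure itself in $L^\infty((0,T),L^2)$.
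\end{enumerate}
\end{remark}

\section{\textit{A priori} estimates}\label{sec:apriori}

From now on $\|f\|_*\le1$ and $f(t)=f(T)$ for $t>T$. The letter $N=N(t)$ denotes functions with $\int_0^\infty e^{-2t}N^2dt\ls1$. They may change from line to line but do not depend on the step size $h$.

We need three cell functions. Let $W_*\in H^1_\#(Z_s)^3$ with $\mean{W_*}=0$ solve
\[
(AD_yW_*,D_y\phi)_{Z_s}=\int_{Z_s}\nabla_y\cdot\phi\qquad\text{for all }\phi\in H^1_\#(Z_s)^3 .
\]
Put $\sigma_*=AD_yW_*$ and $c_*=\int_{Z_s}\nabla_y\cdot W_*>0$, and extend $W_*$ to $H^1_\#(Z)^3$ with zero values on $S^\pm$. The divergence theorem gives
\begin{equation}\label{flux}
(\sigma_*,D_y\phi)_{Z_s}=\jump{\phi_3}\qquad\text{for }\phi\in\cN .
\end{equation}
Let $\cN_0\subset\cN$ be the subspace with zero values on $S^\pm$. By \ref{Adiv} there are linear maps $q:\R^3\to\cN_0$ and $G:\R^6\to\cN$ with
\[
q\xi=\xi\ \text{ in }Z_s,\qquad Gg=g^\pm\ \text{ on }S^\pm,\qquad Gg=\jump{g_3}W_*/c_*\ \text{ in }Z_s .
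\]

\begin{lemma}\label{lem:ex}
The problems \eqref{micro} and \eqref{bal}, \eqref{law} have unique solutions on $(0,\infty)$, and
\[
\sup_t\big(\|\ddot u_\ep\|+\|\dot v\|+\sqrt\mu\|D_y\dot W\|_{\Sigma\times Z_s}+\sqrt m\|E_\ep(\dot U)\|\big)+\|\dot v\|_{L^2((0,\infty),H^1(\Omega^b))}\ls1 .
\]
\end{lemma}
\begin{proof}
We construct the time derivative of the solution by Galerkin's method and integrate in time. The derivative satisfies the same equation with force $\dot f$, zero initial displacement, and the projection of $f(0)$ as initial velocity. For the effective problem we work in $\cV=\{\Phi\in\cH:\mean{\phi^M}\in\cP\}$, and we add an inertia term on $\Sigma\times Z$ whose coefficient tends to zero as the dimension grows. The energy identity and Korn's inequality give the bounds. Testing with the velocity gives uniqueness.

This yields \eqref{bal} for $\Phi\in\cV$, with the plate term in weak form. The choice $\Phi=(0,q\Psi,0)$ shows that this term is represented by the $L^2$-function $F$ with
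\begin{equation}\label{F}
F\cdot\xi=-(D_y\dot W,D_y(q\xi))_{Z_f}\qquad(\xi\in\R^3).
\end{equation}
Since $\Phi-(0,q\mean{\phi^M},0)\in\cV$ for every $\Phi\in\cH$, equation \eqref{bal} holds on all of $\cH$.
\end{proof}

The next lemma concerns complex-valued functions; the forms are extended sesquilinearly.

\begin{lemma}\label{lem:plate}
Let $L\in\mathbb C^{3\times3}$ and $\zeta\in\mathbb C$ satisfy $|L|+|\zeta|\ls1$, $\mathrm{Re}\,L\xi\cdot\bar\xi\gtrsim|\xi|^2$ and $\mathrm{Re}\,\zeta\gtrsim1$. Let $\ell\ge\ep$, and let $V\in\cP$ solve
\[
(L(V-V^0),\Psi)+\zeta\ell^2Q(E_\ep(V),E_\ep(\Psi))=0\qquad\text{for all }\Psi\in\cP .
\]
Then $\|V\|_s\ls\|V^0\|_s$ for $0\le s\le1$.
\end{lemma}
\begin{proof}
For $s=0$ take $\Psi=V$. By interpolation it remains to treat $s=1$. Let $\|V^0\|_1=1$ and $h=\sqrt{\ep\ell}\le\ell$. Testing with $V-(\hat V^0,\sS_hV^0_3)$ and using \eqref{cut} gives
\[
\|V-V^0\|+\ell\|E_\ep(V)\|\ls\ell .
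\]
In particular $\|\hat V\|_1\ls1$.

Let $w\in H^1_0(\Sigma)^2$ solve $\zeta\ell^2Q((Dw,0),(D\hat\Psi,0))=-(L(V-V^0),(\hat\Psi,0))$ for all $\hat\Psi$. By \ref{Akmr}, $\|w\|_{H^2(\Sigma)}\ls1/\ell$. Write $(L(V-V^0))_3=L_{33}(V_3-R)$. Then $R$ is a combination of $V^0$ and $\hat V$, so $\|R\|_1\ls1$. The function $V'=V-(w,0)$ satisfies
\[
L_{33}(V_3-R,\Psi_3)+\zeta\ell^2Q(E_\ep(V'),E_\ep(\Psi))=-\zeta\ell^2\ep\,Q((Dw,0),(0,\nabla^2\Psi_3)).
\]
After an integration by parts, the right-hand side is bounded by
\[
Ch^2\|\nabla\Psi_3\|\ls h\big(\|\Psi_3\|+h^2\|\nabla^2\Psi_3\|\big).
\]
Take $\Psi=V'-(0,0,\sS_hR)$. Since $\|(1-\sS_h)R\|+h^2\|\sS_hR\|_2\ls h$, we obtain $\|\Psi_3\|+h^2\|\nabla^2\Psi_3\|\ls h$. Hence $\|\Psi_3\|_1\ls1$, and $\|V_3\|_1\ls1$.
\end{proof}

Let $g=(v^+,v^-)|_\Sigma$. We split off the part of the stress which is caused by a change of the solid volume:
\[
\sigma=P\sigma_*+\sigma',\qquad P=\mu\jump{u_3}/c_*,\qquad\sigma'=\mu AD_y\big(W-G(u|_\Sigma)\big).
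\]

\begin{lemma}\label{lem:layer}
Let $0\le s\le1$. If $\|g\|_s\le N$, then $\|\dot W\|_s+\|\sigma'\|_s\le N$. Moreover $\dot W(0)=0$ and $\|\ddot W\|_{1/2}+\|\dot F\|_{1/2}\le N$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the Laplace transform at a point $\lambda$ with $\mathrm{Re}\,\lambda=1$. Put $z=\mu/\lambda$ and
\[
a_z(w,\phi)=(D_yw,D_y\phi)_{Z_f}+z(AD_yw,D_y\phi)_{Z_s}.
\]
With $\vartheta=e^{-i\arg z/2}$, the form $\vartheta a_z$ is bounded and coercive, uniformly in $z$, for
\[
|w|_z^2=\|D_yw\|^2_{Z_f}+|z|\,\|D_yw\|^2_{Z_s}.
\]
On $\cN_0$ we have $|w|_z^2\gtrsim\nu\|w\|^2_{H^1(Z)}$, where $\nu=\min(1,|z|)$.

\textit{Step 1: (Cell problems)} For $g\in\mathbb C^6$ let $\cC_0g\in Gg+\cN_0$ solve $a_z(\cC_0g,\phi)=0$ for all $\phi\in\cN_0$. By \eqref{flux}, the solid part of $a_z(Gg,\phi)$ vanishes. Hence $\cC_0$ is uniformly bounded into $H^1(Z_f)$. In $Z_s$ the function $\cC_0g$ solves the homogeneous elasticity system with the Dirichlet data just estimated. So $\cC_0$ is uniformly bounded into $H^1(Z)$.

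For $\xi\in\mathbb C^3$ let $\cC_1\xi\in\cN_0$ have mean $\mean{\cC_1\xi}=\xi$ and satisfy $a_z(\cC_1\xi,\phi)=0$ for all $\phi\in\cN_0$ with $\mean\phi=0$. Comparison with $q\xi$ and with a bump function in $Z_s$ gives $|\cC_1\xi|_z^2\ls\nu|\xi|^2$. The reverse inequality follows from the lower bound for $|\cdot|_z$, which also shows that $\cC_1$ is uniformly bounded into $H^1(Z)$.

Let $w=\cC_0g+\cC_1\xi$ and $w'=w-Gg$. Since $\int_{Z_s}\nabla_y\cdot w'=0$, the function $w'-\mean{w'}$ extends from $Z_s$ to some $\phi\in\cN_0$ with $\|\phi\|_{H^1}\ls\|D_yw'\|_{Z_s}$. From $a_z(w,\phi)=0$ we get
\begin{equation}\label{locstress}
|z|\,\|D_yw'\|_{Z_s}\ls|g|+|\xi| .
\end{equation}

\textit{Step 2: (The layer problem)} Put $V=\mathcal L\dot U$ and $V^0=\mean{\cC_0\mathcal Lg}$. Test functions with $\phi^\pm=0$ and $\mean{\phi^M}=0$ show that
\[
\mathcal L\dot W=\cC_0\mathcal Lg+\cC_1(V-V^0).
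\]
Now take $\phi^M=\cC_1\Psi$ and multiply by $\vartheta/\nu$. This gives the equation of Lemma \ref{lem:plate}, where $L$ represents $\vartheta\nu^{-1}a_z(\cC_1\cdot,\cC_1\cdot)$, $\zeta=\vartheta z/|z|$ and $\ell^2=\ep^2\max(1,|z|)$. Together with \eqref{locstress} we obtain
\[
\|\mathcal L\dot W\|_s+\|\mathcal L\sigma'\|_s\ls\|\mathcal Lg\|_s .
\]
Plancherel's theorem proves the first claim. By Lemma \ref{lem:ex}, $\|\dot g\|_{1/2}\le N$ and $g(0)=0$. Multiplying the last estimate by $|\lambda|$ and using \eqref{F} gives the remaining claims.
\end{proof}

Define $\tau^\pm$ by $\sum_\pm\tau^\pm\cdot\xi^\pm=(D_y\dot W,D_y(G\xi))_{Z_f}$ for $\xi\in\R^6$, and put
\[
b=f-\dot v,\qquad\ft^\pm=\tau^\pm\pm Pe_3 .
\]
Then $\|b\|+\|\tau\|_{1/2}\le N$. Choosing $\phi^M=G(\phi|_\Sigma)$ in \eqref{bal}, we find
\begin{equation}\label{bulk}
(Dv,D\phi)_{\Omega^\pm}+(\ft^\pm,\phi)_\Sigma=(b,\phi)_{\Omega^\pm}
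\end{equation}
for all divergence free $\phi\in H^1(\Omega^\pm)^3$ vanishing on the lateral boundary.

\begin{lemma}\label{lem:P}
We have $\|P\|_{2/5}\le N$.
\end{lemma}
\begin{proof}
Let $I_3=\mathrm{diag}(1,1,-1)$. On $\Omega^+$ put $w=v^++I_3v^-(I_3\cdot)$, define $b^*$ from $b$ in the same way, and let $\tau^*=\tau^++I_3\tau^-$. Then $w_3=\jump{v_3}=c_*\dot P/\mu$ on $\Sigma$. For the test functions of \eqref{bulk},
\[
(Dw,D\phi)+(\tau^*,\phi)_\Sigma+2(P,\phi_3)_\Sigma=(b^*,\phi).
\]
For $\psi\in\tilde H^{1/2}$ let $\mathcal T\psi$ minimize $\|D\phi\|$ among these test functions with $\phi_3|_\Sigma=\psi$. The form $(D\mathcal T\psi,D\mathcal T\psi')$ defines a positive self-adjoint operator $\Lambda$ in $L^2(\Sigma)$ with form domain $\tilde H^{1/2}$. The function $w_0=w-\mathcal T(w_3|_\Sigma)$ solves a Stokes problem with force $b^*$, pressure $\pi$, and $w_{0,3}=0$, $D_{j3}w_0=\tau^*_j$ on $\Sigma$ for $j=1,2$. We obtain
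\[
\frac{c_*}\mu\Lambda\dot P+2P=P_0:=(D_{33}w_0-\pi)|_\Sigma-\tau^*_3,\qquad P(0)=0 .
\]

We claim that $\|P_0\|_{H^{1/2}(\Sigma)}\ls\|b^*\|+\|\tau^*\|_{1/2}$. By \ref{Alm} there is a horizontal field $w_1\in L^2((0,H),\tilde H^2)\cap H^2((0,H),L^2)$ with $w_1=0$ and $\partial_3\hat w_1=2\hat\tau^*$ on $\Sigma$. Let $\zeta(x_3)$ be a cut-off which equals one near $0$ and vanishes near $H$. The divergence of $\zeta(w_0-w_1)$ lies in $H^1_0(\Omega^+)$ and has mean zero. By \ref{Adiv} we can remove it by subtracting a field in $H^2_0(\Omega^+)^3$. The result solves the Stokes equations with pressure $\zeta\pi$ and an $L^2$-force. Its normal component and tangential traction vanish on $\Sigma$, and it vanishes on the rest of the boundary. Its mirror extension therefore solves a Dirichlet problem in $\Omega$, and \ref{Adauge} proves the claim.

Now $H^{1/2}(\Sigma)\subset\tilde H^{2/5}$, and the latter is the domain of $\Lambda^{2/5}$. On this space $(2+\lambda c_*\Lambda/\mu)^{-1}$ has norm at most $\frac12$ for $\mathrm{Re}\,\lambda>0$, by the spectral theorem. Plancherel's theorem finishes the proof.
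\end{proof}

\begin{proposition}\label{prop:reg}
We have $\|\dot W\|_{4/5}\le N$ and
\begin{gather}
\omega_h(\nabla v)+\sqrt m\,\omega_h(E_\ep(\dot U))\le\sqrt h\,N,\qquad\|\nabla(v-v\circ\theta)\|_{\Omega^b}\le\sqrt\ep\,N,\label{reg}\\
\|(1-\sS_h)g\|+h^2\|\sS_hg\|_2\le hN .\label{zyg}
\end{gather}
\end{proposition}
\begin{proof}
Every map of size $h$ has the form $a_1\circ a_2^{-1}$ with maps $a_i$ of size $Ch$ and $a_i(\Sigma)\supset\Sigma$; take for $a_2$ a dilation about the center of $\Sigma$. It therefore suffices to estimate differences for maps $a$ with $a(\Sigma)\supset\Sigma$. These preserve the lateral boundary conditions. We treat $\Omega^+$ and omit the sign. For every test function $w$ of \eqref{bulk},
\begin{equation}\label{sav}
\|D(w-v)\|^2=\|Dw\|^2-\|Dv\|^2-2(b,w-v)+2(\ft,w-v)_\Sigma .
\end{equation}

\textit{Step 1: (Horizontal variations)} Let $w$ be $v\circ a$ with its divergence corrected by \ref{Adiv}. The correction is $O(h\|v\|_{H^1})$ in $H^1$ and vanishes on $\Sigma$. By \eqref{shift} and Lemma \ref{lem:P}, the right-hand side of \eqref{sav} is at most
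\[
hN^2+h^{2/5+s}N\|g\|_s\qquad(0\le s\le3/5).
\]
With $s=1/2$, Korn's inequality gives $\omega_h(\nabla v)\le h^{9/20}N$. Let $g_h=\rho_h*(g\circ a)$, where $a$ is a dilation of size $Ch$ such that $g_h$ is supported in $\Sigma$. The trace theorem yields
\begin{equation}\label{Kf}
\|g-g_h\|_{1/2}+h\|g_h\|_{3/2}\ls\omega_h(\nabla v).
\end{equation}
By interpolation $\|g\|_{4/5}\le N$, since $\frac45<\frac12+\frac9{20}$. Lemma \ref{lem:layer} gives $\|\dot W\|_{4/5}\le N$. Repeating the argument with $s=3/5$ gives $\omega_h(\nabla v)\le\sqrt hN$. Now \eqref{zyg} follows from \eqref{Kf} and \eqref{cut}.

\textit{Step 2: (Vertical variation)} Let $w$ be $v\circ\theta$ with corrected divergence, and let $I=\|Dv\|_{\Sigma\times(0,\ep)}$. Then $\|Dw\|^2-\|Dv\|^2\le-I^2+\ep N^2$ and $\|w-v\|\le\ep N$. We use $\partial_3v_3=D_{33}v$, and $\partial_3v_j=2D_{j3}v-\partial_jv_3$ and $\ft_j=\tau_j$ for $j=1,2$. This gives
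\[
|(\ft,w-v)_\Sigma|=\Big|\int_0^\ep(\ft,\partial_3v)_\Sigma\,dx_3\Big|\ls\sqrt\ep\,\|\ft\|\,I+\ep\|\tau\|_{1/2}\|v\|_{H^1}.
\]
Inserting this into \eqref{sav} and absorbing $I$ proves the second estimate in \eqref{reg}.

\textit{Step 3: (The plate)} Let $V=\dot U$ and $V_a=(\alpha^{-1}\hat V,\alpha^{-2}V_3)\circ a\in\cP$. Then $E_\ep(V_a)=E_\ep(V)\circ a$, and $Q(E_\ep(V_a))\le Q(E_\ep(V))$ because $\alpha\ge1$. Differentiating \eqref{law} in time, we get
\[
mQ(E_\ep(V_a-V))\le-2(\dot F,V_a-V)\ls h\|\dot F\|_{1/2}\|V\|_{1/2}\le hN^2.\qedhere
\]
\end{proof}

\section{Derivation of the error estimate}\label{sec:error}

We construct two maps. The first turns an effective displacement into an admissible microscopic one. The second turns a microscopic test function into an effective one.

Let $\Sigma'$ be the rectangle of points of $\Sigma$ at distance more than $10\ep$ from $\partial\Sigma$. Let $a_\ep$ be the dilation about the center of $\Sigma$ with factor $1+c\ep$, and put $\cR\Xi=\rho_\ep*(\Xi\circ a_\ep)$. We fix $c$ so large that $\Xi\circ a_\ep$ and $\cR\Xi$ are supported in $\Sigma'$ whenever $\Xi$ is supported within distance $10\ep$ of $\Sigma$. For $X\in\cH$ we set
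\[
\delta=\ep^{5/6},\quad\psi=(1-\sS_\delta)\jump{u_3}/c_*,\quad\tilde W=W-\psi W_*,\quad\|X\|_s=\|u\|_{H^1(\Omega^b)}+\|W\|_s .
\]
Thus $\tilde W$ is obtained by removing the short waves from the change of the solid volume.

\begin{lemma}\label{lem:kin}
There is a linear map $\cJ:\cH\to\cV_\ep$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\|\cJ X-u\|_{\ob}+\sqrt\ep\,\tn{\cJ X}\ls\sqrt\ep\,\|X\|_{1/2}$.
\item We have
\begin{multline*}
\|\cJ X-u\|_{H^1(\ob)}+\|\cJ X-JW\|_M+\|\ep\nabla\cJ X-J\nabla_yW\|_M\\
\ls\omega(\nabla u)+\|\nabla(u-u\circ\theta)\|+\sqrt\ep\,\|X\|_{4/5}.
\end{multline*}
\item If $U\in\cP$, then in the solid
\[
\ep D(\cJ X)=J\big(D_y\tilde W+\ep\cM E_\ep(U)+\varrho_1+\varrho_2\big),
\]
where $\|\varrho_1\|\ls\omega(D_y\tilde W|_{Z_s})$, the term $\varrho_2$ depends only on $U$ and is linear in it, and $\|\varrho_2\|\ls\ep\,\omega(E_\ep(U))$.
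\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: (The ansatz)} Extend $\chi$ to $H^1_\#(Z)$. Let $\zeta(y_3)$ be smooth, equal to one on $Z_s$ and zero on $S^\pm$. Put
\[
\cW=\cR\tilde W+\ep\zeta\big(\chi E_\ep(\cR U)-\tilde y_3\nabla_{\x}\cR U_3\big).
\]
Let $w=J\cW$ in the layer. In $\ob$ let $w$ be $(\rho_\ep*\cR u)\circ\theta^{-1}$ with its divergence, of size $O(\ep\|u\|_{H^1})$, corrected by \ref{Adiv}. The traces match at $x_3=\pm\ep$. From \eqref{cut}, \eqref{shift} and \eqref{moll} we get, for $s\in\{\frac12,\frac45\}$,
\begin{equation}\label{Wapp}
\|\cW-W\|_0+\ep\|\cW\|_1\ls\delta^s\|W\|_s,\qquad\|\psi\|_{-1}\ls\delta^{1+s}\|W\|_s .
\end{equation}
Since $\delta^{4/5}\le\sqrt\ep$, the function $w$ satisfies (a) and (b).

In $Z_s$ we write $\cW=\cR(\tilde W-U)+(\cR U-\ep\tilde y_3\nabla_{\x}\cR U_3)+\ep\chi E_\ep(\cR U)$. Applying $D_y+\ep D_{\x}$ gives the formula in (c) with
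\begin{align*}
\varrho_1&=(\cR-1)D_y\tilde W+\ep D_{\x}\cR(\tilde W-U),\\
\varrho_2&=\ep\cM\big(E_\ep(\cR U)-E_\ep(U)\big)+\ep^2D_{\x}\big(\chi E_\ep(\cR U)\big).
\end{align*}
The bounds follow from \eqref{moll}, from $\mean{\tilde W}=U$, and from the periodic Korn inequality in $Z_s$.

\textit{Step 2: (The divergence defect)} In the pores $\ep\nabla\cdot w=J\fd$, where $\fd=\nabla_\ep\cdot\cW$. By \eqref{Wapp}, $\|\fd\|_{\Sigma\times Z_f}\ls\delta^s\|W\|_s$. We have
\[
\bar\fd:=\int_{Z_f}\fd\,dy=c_*\cR\psi+\fd' .
\]
Here $\fd'$ is a sum of terms $\ep^j\partial_{\x}^j\cR\Xi$ with $1\le j\le3$, where each $\Xi$ is a bounded linear functional of $\tilde W(\x,\cdot)$. Hence $\|\fd'\|_{s'}\ls\ep^{s-s'}\|W\|_s$ whenever $0\le s-s'\le1$. Using the cut-off of the rectangle $\Sigma'$ at the scale $\ep^{2/3}$, we split
\[
\bar\fd=\fd_1+\fd_2,\qquad\fd_2=\sS_{\ep^{2/3}}\fd' .
\]
From $\|\fd'\|_{-1/4}\ls\ep\|W\|_{3/4}$, from $\delta^{9/5}=\ep^{3/2}$ and from \eqref{cut} we obtain
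\[
\ep^{-1}\|\fd_1\|_{-1}+\|\fd_2\|_{1/2}\ls\sqrt\ep\,\|W\|_{4/5}.
\]
The bounds for $\fd'$ with $s=\frac12$ and $s'=-\frac12,0,\frac12$ give
\[
\ep^{-1}\|\fd_1\|_{-1}+\|\fd_2\|_{1/2}+\ep^{-1/2}\|\fd_2\|\ls\|W\|_{1/2}.
\]
Solving a Neumann problem in $\Sigma'$, we write $\fd_1=\ep\nabla_{\x}\cdot\mathcal F+c'\psi_*$ on $\R^2$. Here $\psi_*$ is a fixed bump function, $\mathcal F$ vanishes outside $\Sigma'$, and $\ep\|\mathcal F\|+|c'|\ls\|\fd_1\|_{-1}$. With $l=\fd_2+c'\psi_*$ we have $\bar\fd=\ep\nabla_{\x}\cdot\mathcal F+l$.

\textit{Step 3: (The correction)} Let $\eta(y_3)$ be a bump function with integral one, supported between the solid and $S^+$. In the layer put
\[
w_1=J\Big(\eta\mathcal F,\ l\int_{-1}^{y_3}\eta\Big),\qquad\text{so that}\quad\ep\nabla\cdot w_1=J(\eta\bar\fd).
\]
Extend $w_1$ by zero to $\Omega^-_\ep$. Extend its trace $(\rho_\ep*l)e_3$ to $\Omega^+_\ep$ by a translate of the field in \ref{Adauge}. Then
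\[
\tn{w_1}\ls\|\mathcal F\|+\|l\|_{1/2},\qquad\|w_1\|_{\ob}\ls\|l\| .
\]
The remainder $\fd''=\fd-\eta\bar\fd$ has mean zero over $Z_f$. Write $J\fd''=\sum_kJ(1_{\ep(Y+k)}\fd'')$. Each summand is supported in a block of $5\times5$ fluid cells inside the layer, and it has integral zero by \eqref{mom}. Applying \ref{Adiv} on these blocks gives $w_2\in H^1_0(\Omega_\ep^{M,f})^3$ with $\ep\nabla\cdot w_2=J\fd''$ and $\tn{w_2}\ls\|\fd\|$.

We set $\cJ X=w-w_1-w_2$. The corrections vanish in the solid, and by Step 2 they respect (a) and (b).
\end{proof}

\begin{lemma}\label{lem:stat}
There is a linear map $\cV_\ep\ni\phi\mapsto(\varphi^+,\varphi^M,\varphi^-)\in\cV$ with $\|\varphi\|_{H^1(\Omega^b)}\ls\tn\phi$ and the following property. For all $b\in L^2(\Omega)^3$, all bulk parts $w$ of elements of $\cH$, all symmetric $\Xi\in L^2(\Sigma\times Z)$, and all plate strains $E\in L^2(\Sigma)$,
\begin{enumerate}[label=(\alph*)]
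\item $|(b,\phi)_{\ob}-(b,\varphi)_{\Omega^b}|\ls\sqrt\ep\,\|b\|\,\tn\phi$,
\item $|(Dw,D\phi)_{\ob}-(Dw,D\varphi)_{\Omega^b}|\ls\big(\omega(\nabla w)+\|\nabla(w-w\circ\theta)\|\big)\tn\phi$,
\item $|(J\Xi,\ep D\phi)_M-(\Xi,D_y\varphi^M)|\ls\big(\omega(\Xi)+\sqrt\ep\,\|\Xi\|\big)\tn\phi$,
\item $|(J(A\cM E),\ep D\phi)_{M,s}-\ep Q(E,E_\ep(\mean{\varphi^M}))|\ls\omega(E)\,\|\ep D\phi\|_{M,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi^\pm$ be $(\rho_\ep*\phi)\circ a_\ep\circ\theta$ with corrected divergence. Then $\|\varphi-\phi\|_{\ob}\ls\ep\tn\phi$ and $\|\varphi\|_{\Omega_\ep^M}\ls\sqrt\ep\,\tn\phi$, which gives (a). Moving the three operations from $\phi$ to $Dw$ by changes of variables gives (b).

The adjoint of $J$ is given by
\[
\Theta(\bar z,y):=(J^*\phi)(\bar z,y)=\sum_{k\in\mathbb Z^2}\rho\big(k+\bar y-\bar z/\ep\big)\,\phi\big(\ep(k+\bar y),\ep y_3\big).
\]
This function is smooth in $\bar z$ and periodic in $\bar y$, and $\nabla_\ep\Theta=J^*(\ep\nabla\phi)$. In particular $\nabla_\ep\cdot\Theta=0$ in $Z_f$. Both $\Theta$ and $\ep\nabla_{\x}\Theta$ are $O(\tn\phi)$ in $L^2(\R^2,H^1(Z))$.

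The mean of $\Theta$ over $S^\pm$ is $\rho_\ep*\phi(\cdot,\pm\ep)$. We use the formula for $\Theta$ also for $1<|y_3|<2$. It reproduces constants, so Poincar\'e's inequality on blocks of cells bounds the $L^2$-norm of $\nabla_y\Theta$ in this region by $C\sqrt\ep\,\|\nabla\phi\|_{\ob}$. The deviations of $\Theta|_{S^\pm}$ from their means therefore have an extension $\Theta_b$ which is periodic, divergence free, zero in $Z_s$, and $O(\sqrt\ep\,\tn\phi)$ in $L^2(\R^2,H^1(Z))$.

Let $\mathcal B:L^2(Z_f)\to H^1_0(Z)^3$ be bounded, with $\nabla_y\cdot\mathcal B\xi=\xi$ in $Z_f$ and $\mean{\mathcal B\xi}=0$. To construct it, extend $\xi$ to $Z$ with mean zero, apply \ref{Adiv}, and subtract a bump function in $Z_s$. We define
\[
\varphi^M=\Big(\Theta-\Theta_b+\ep\sum_{j=1}^2\partial_{x_j}\mathcal B\Theta_j\Big)\circ a_\ep .
\]
This function is divergence free in $Z_f$ and has the traces $\varphi^\pm|_\Sigma$ on $S^\pm$. Its solid mean is $\Psi\circ a_\ep$ with $\Psi=\mean\Theta$, which is smooth with compact support in $\Sigma$. So the triple belongs to $\cV$. Since
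\[
(J\Xi,\ep D\phi)_M=(\Xi,D_y\Theta+\ep D_{\x}\Theta),
\]
estimate (c) follows from \eqref{moll}, the bound for $\Theta_b$ and the change of variables $a_\ep$.

For (d) put $\Theta'=\Theta-\Psi+\ep\tilde y_3\nabla_{\x}\Psi_3$ in $Z_s$. If $\phi$ is affine, then $\Theta(\bar z,y)=\phi(\bar z,\ep y_3)$ by \eqref{mom}. Hence $\Theta'$ and $E_\ep(\Psi)$ vanish for rigid motions $\phi$. For $\bar z$ in a given cell, they depend only on $\phi$ in a block of solid cells of fixed size. Subtracting a rigid motion on each block and using Korn's inequality, we get
\[
\|\Theta'\|+\|\ep\nabla_{\x}\Theta'\|+\|\ep E_\ep(\Psi)\|\ls\|\ep D\phi\|_{M,s}.
\]
Moreover,
\[
(D_y+\ep D_{\x})\Theta=\ep\big(D_{\x}\hat\Psi-\ep\tilde y_3\nabla^2_{\x}\Psi_3\big)+D_y\Theta'+\ep D_{\x}\Theta' .
\]
Multiply by $A\cM E$ and integrate. The first term gives $\ep Q(E,E_\ep(\Psi))$, and the second gives zero by the cell problem. The third is estimated by \eqref{moll}. Replacing $\Psi$ by $\Psi\circ a_\ep$ costs at most $C\omega(E)\|\ep E_\ep(\Psi)\|$. This proves (d).
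\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textit{Step 1: (The residual)} For $\phi\in\cV_\ep$ let
\[
\Res(\phi)=(f-\dot v,\phi)_{\ob}-d_\ep(\cJ\dot X,\phi)-k_\ep(\cJ X,\phi).
\]
We compare this with \eqref{bal}, tested with the triple from Lemma \ref{lem:stat}. The force terms and the viscous terms agree up to $\sqrt\ep N\tn\phi$, by Lemma \ref{lem:kin}(b), Lemma \ref{lem:stat}(a)--(c) and Proposition \ref{prop:reg}.

For the elastic term we use Lemma \ref{lem:kin}(c). Put $\tilde\sigma=\mu AD_y\tilde W=(\sS_\delta P)\sigma_*+\sigma'$ in $Z_s$. By Lemmas \ref{lem:layer} and \ref{lem:P}, $\|\tilde\sigma\|\le N$ and
\begin{equation}\label{sig}
\mu\|\varrho_1\|\ls\omega(\tilde\sigma)\ls\ep\delta^{-3/5}\|P\|_{2/5}+\sqrt\ep\,\|\sigma'\|_{1/2}\le\sqrt\ep N .
\end{equation}
By \eqref{flux},
\[
|(\sigma-\tilde\sigma,D_y\varphi^M)|=|((1-\sS_\delta)P,\jump{\varphi_3})|\le\delta^{9/10}N\tn\phi .
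\]
So, by Lemma \ref{lem:stat}(c), the terms containing $\tilde W$ and $\varrho_1$ agree with $(\sigma,D_y\varphi^M)$ up to $\sqrt\ep N\tn\phi$. What remains is
\[
\Res_2(U,\phi)=mQ\big(E_\ep(U),E_\ep(\mean{\varphi^M})\big)-\mu\big(J(A(\ep\cM E_\ep(U)+\varrho_2)),\ep D\phi\big)_{M,s}.
\]
This is a bilinear form which does not depend on time. Using Lemma \ref{lem:stat}(d) and $m=\mu\ep^2$, we have shown that $\Res=\Res_1+\Res_2(U,\cdot)$ with
\begin{equation}\label{res}
|\Res_1(\phi)|\le\sqrt\ep N\tn\phi,\qquad|\Res_2(U,\phi)|\ls\sqrt m\,\omega(E_\ep(U))\,k_\ep(\phi)^{1/2}.
\end{equation}

\textit{Step 2: (The energy estimate)} Let $\Pi$ be the projection from \ref{Api} and $w_\ep=u_\ep-\Pi\cJ X$. Then $w_\ep(0)=\dot w_\ep(0)=0$ and
\[
(\ddot w_\ep,\phi)+d_\ep(\dot w_\ep,\phi)+k_\ep(w_\ep,\phi)=\Res(\Pi\phi)+\big[(\dot v,\phi)_{\ob}-(\Pi\cJ\ddot X,\phi)_\Omega\big].
\]
By Lemma \ref{lem:kin}(a), Lemma \ref{lem:layer} and \ref{Api}, the bracket is bounded by $\sqrt\ep N\|\phi\|$. We take $\phi=\dot w_\ep$. In $\Res_1$ we use $\tn{\Pi\dot w_\ep}\ls d_\ep(\dot w_\ep)^{1/2}$. In $\Res_2$ we integrate by parts in time and use \eqref{reg}:
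\begin{align*}
\Big|\int_0^t\Res_2(U,\Pi\dot w_\ep)\Big|&=\Big|\Res_2(U,\Pi w_\ep)(t)-\int_0^t\Res_2(\dot U,\Pi w_\ep)\Big|\\
&\ls\sqrt\ep\,\sup_{(0,T)}k_\ep(w_\ep)^{1/2}.
\end{align*}
Young's inequality gives
\begin{equation}\label{en}
\sup_{(0,T)}\big(\|\dot w_\ep\|^2+k_\ep(w_\ep)\big)+\int_0^Td_\ep(\dot w_\ep)\,dt\ls\ep .
\end{equation}
In the fluid $\dot w_\ep=v_\ep-\cJ\dot X$. The estimates for the velocity now follow from \ref{Api} and Lemma \ref{lem:kin}(a),(b). For $\phi\in H^1(\Omega^\pm_\ep)^3$ vanishing on the boundary except at $x_3=\pm H$, the bulk equations give
\[
\Big(\int_0^t(p_\ep-p),\nabla\cdot\phi\Big)=((v_\ep-v)(t),\phi)+\int_0^t(D(v_\ep-v),D\phi).
\]
By \ref{Adiv} this bounds the pressure error.

\textit{Step 3: (The solid)} Let $\mu\ge1$. The function $w=\cJ X-\Pi\cJ X$ vanishes in the fluid, so $\tn w\ls k_\ep(w)^{1/2}$ and $k_\ep(w)=-\Res(w)$. By \eqref{res}, $k_\ep(w)^{1/2}\le\sqrt\ep N$. With \eqref{en} and \ref{Api} we get, on $(0,T)$,
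\begin{equation}\label{solid}
\tn{u_\ep-\cJ X}+k_\ep(u_\ep-\cJ X)^{1/2}\le\sqrt\ep N .
\end{equation}
By \eqref{sig} and \eqref{reg}, $\sqrt\mu\,\|\varrho_1+\varrho_2\|\le\sqrt\ep N$. Finally,
\[
\mu\|\psi\|^2=((1-\sS_\delta)P,\psi)\le\delta^{2/5}\delta^{4/5}N^2=\ep N^2 .
\]
Lemma \ref{lem:kin}(b),(c) now gives the second assertion.
\end{proof}

\section{Derivation of the limit problems}\label{sec:limit}

We prove Theorem \ref{thm2}. Here $\mu=\ep^{-1-\gamma}$, $m=\ep^{1-\gamma}$ and $r=r(\gamma)$.

\medskip\noindent\textit{Step 1: (Existence and uniqueness)} By Section \ref{sec:apriori}, a subsequence of $(X,\sigma,F)$ converges weakly. The limit $(X_0,\sigma_0,F_0)$ satisfies \eqref{bal} and \eqref{F}. It inherits the bounds of Lemma \ref{lem:layer} for $\ddot W$ and $\dot F$, and \eqref{zyg} holds for $g_0$ in $L^2(0,T)$.

The cell law follows from $\sigma=\mu AD_yW$, since $W$ and $\sigma$ are both bounded. For the plate law we use $\sqrt m\|E_\ep(\dot U)\|\ls1$, which gives $|(F,\Psi)|\ls\sqrt m\|E_\ep(\Psi)\|$. Hence $F_0=0$ for $\gamma<1$ and $F_{0,3}=0$ for $\gamma<3$. The same bound gives $\hat U_0=0$ for $\gamma>1$ and $U_0=0$ for $\gamma>3$. For $\gamma=1$, the strain $E_\ep(U)$ is bounded and converges weakly to $E_0(U_0)$, so we can pass to the limit in \eqref{law}. For $\gamma=3$ we rewrite \eqref{law} as
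\begin{equation}\label{g3}
Q\big(E_1(\hat U/\ep,U_3),E_1(\Psi)\big)=\ep(\hat F,\hat\Psi)+(F_3,\Psi_3),
\end{equation}
and let $\hat u_1$ be a weak limit of $\hat U/\ep$.

For uniqueness, test the problem for $f=0$ with $\dot X_0$. Under each law in the table, the two solid terms vanish or are time derivatives of nonnegative energies.

\medskip\noindent\textit{Step 2: (Comparison)} Let $\ep$ be arbitrary again, and put
\[
\fe^2=\sup_{(0,T)}\|v-v_0\|^2+\int_0^Td(\dot X-\dot X_0)\,dt .
\]
By \eqref{F}, $\|F-F_0\|_{L^2((0,T)\times\Sigma)}\ls\fe$. Subtracting the two balance laws gives
\begin{gather*}
\tfrac12\|(v-v_0)(t)\|^2+\int_0^td(\dot X-\dot X_0)+I_1(t)+I_2(t)=0,\\
I_1(t)=\int_0^t\big(\sigma-\sigma_0,D_y(\dot W-\dot W_0)\big),\qquad I_2(t)=\int_0^t(F-F_0,\dot U-\dot U_0).
\end{gather*}
If $\gamma>-1$, then $|I_1|\ls\mu^{-1/2}$ by Lemma \ref{lem:ex}. If $\gamma=-1$, then $I_1\ge0$. If $\gamma<-1$, then $|I_1|\ls\mu$. In all cases $I_1\ge-C\ep^{2r}$. We show below that
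\begin{equation}\label{I2}
I_2(t)\ge\tfrac12\mathfrak q(t)^2-C\ep^r\big(\ep^r+\fe+\sup_{(0,T)}\mathfrak q\big)
\end{equation}
for some function $\mathfrak q\ge0$. It then follows that $\fe+\sup\mathfrak q\ls\ep^r$.

For $\gamma>3$ we have $|I_2|\ls\sup\|\dot U\|\ls\ep^{(\gamma-3)/2}$, and we take $\mathfrak q=0$.

For $\gamma=3$ put $V=(\hat U/\ep-\hat u_1,U_3-U_{0,3})$. Then $\dot V$ is bounded in $\cP$ and $\partial_t\hat U=O(\ep)$. By \eqref{g3}, $I_2=\frac12Q(E_1(V(t)))+O(\ep)$. This is \eqref{I2} with $\mathfrak q^2=Q(E_1(V))$.

For $\gamma<3$ we choose an approximation $\tilde U\in H^1((0,T),\cP)$ of $U_0$, and put $V=U-\tilde U$ and $\mathfrak q^2=mQ(E_\ep(V))$. Then
\begin{align*}
I_2(t)=\tfrac12\mathfrak q(t)^2&+\int_0^t\big(F-F_0,\partial_t(\tilde U-U_0)\big)\\
&+\int_0^t\big[mQ(E_\ep(\tilde U),E_\ep(\dot V))-(F_0,\dot V)\big].
\end{align*}
In terms containing $Q$ we integrate by parts in time. In the following, norms of $\tilde U$ and $U_0$ are taken in $H^1(0,T)$ with respect to $t$.

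If $\gamma<1$, then $F_0=0$. Take $\tilde U=\sS_hU_0$ with $h=\ep^{2r}\ge\max(\ep,\sqrt m)$. Since $\|U_0\|_{1/2}\ls1$, we have
\[
\|\tilde U-U_0\|+\sqrt m\|E_\ep(\tilde U)\|\ls\sqrt h+\sqrt m\,(h^{-1/2}+\ep h^{-3/2})\ls\ep^r,
\]
and \eqref{I2} follows.

Let $1\le\gamma<3$. In $Z_f$ the function $\dot W_0$ is the Stokes flow with boundary values $g_0$ and $\dot U_0$. By \eqref{F}, the condition $F_{0,3}=0$ is a linear relation between these values. The coefficient of $\dot U_{0,3}$ in it is, up to sign, the dissipation of a nonconstant Stokes flow, and so it is not zero. Thus $\dot U_{0,3}$ is a fixed linear function of $g_0$ and $\partial_t\hat U_0\in L^2((0,T),H^1_0)$, and it satisfies \eqref{zyg}. We take $\tilde U=(\hat U_0,\sS_hU_{0,3})$ with $h=\ep^{(3-\gamma)/4}\le\ep^r$. Then
\[
\|\tilde U-U_0\|+\sqrt m\,\ep\|\nabla^2\tilde U_3\|\ls h .
\]
If $\gamma>1$, only the term $(F_0,\dot V)=(\hat F_0,\partial_t\hat U)$ remains. It contributes $O(m^{-1/2})=O(\ep^{2r})$.

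If $\gamma=1$, the membrane terms cancel, and it remains to estimate
\[
\ep\int_0^tQ\big((D\hat U_0,0),(0,\nabla^2\dot V_3)\big).
\]
By \ref{Akmr} and the bound for $\dot F_0$, we have $\|\hat U_0\|_{H^2(\Sigma)}\ls1$. After integration by parts in space and time, this term is bounded by
\[
C\ep\sup\|\nabla V_3\|\ls\sqrt\ep\,\sup\big(\|V_3\|+\ep\|\nabla^2V_3\|\big)\ls\sqrt\ep\,\big(\fe+\sqrt\ep+\sup\mathfrak q\big).
\]
In the last step we used Korn's inequality in $Z$, which for $\gamma>-1$ gives
\begin{equation}\label{WW}
\sup_{(0,T)}\|W-W_0\|_0\ls\fe+\mu^{-1/2}.
\end{equation}
This proves \eqref{I2} in all cases.

\medskip\noindent\textit{Step 3: (Conclusion)} Theorem \ref{thm1} and $\fe\ls\ep^r$ give the bound for $\mathcal E_\ep(X_0)$; the pressure is treated as before. For $\gamma>-1$ we have $JW_0=\rho_\ep*U_0=U_0+O(\sqrt\ep)$ in the solid. Together with \eqref{WW} and Theorem \ref{thm1}, this bounds $u_\ep-U_0$.

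Let $\gamma=3$. By \eqref{solid} and the Korn inequality for the layer in \ref{Akorn}, the horizontal part of $\ep^{-1}(u_\ep-\cJ X)$ is at most $\sqrt\ep N$ in $\|\cdot\|_{M,s}$. In the solid $\cJ X=J\cW$. Since $\|\tilde W-U\|_{\Sigma\times Z_s}\le N/\mu$ and $\|E_\ep(U)\|\ls\ep$, the horizontal part of $\ep^{-1}\cJ X$ differs from $\hat U/\ep-(x_3/\ep-\mean{y_3})\nabla_{\x}U_3$ by at most $\ep N$. The bound $\sup\mathfrak q\ls\sqrt\ep$ finishes the proof.\qed

\section{Optimality of the rate}\label{sec:lower}

We prove Theorem \ref{thm3}. Let $j_0=\jump{v_0}$ if $\gamma>-1$, and $j_0=\jump{v_{0,3}}$ if $\gamma\le-1$.

\medskip\noindent\textit{Step 1: ($j_0$ does not vanish on $(0,T)\times\Sigma$)} The triple $\Phi_f=(f,G(f|_\Sigma,0),0)$ belongs to $\cH$. Its layer part has solid mean zero, and it vanishes in $Z_s$ if $\gamma>-1$. For real $\lambda\ge1$ let $(v_\lambda^+,W_\lambda,v_\lambda^-)=X_\lambda=\lambda^2\mathcal L\dot X_0$. We test the Laplace transform of \eqref{bal} with $X_\lambda-\Phi_f$. The plate term is nonnegative. The cell term vanishes unless $\gamma=-1$, and in that case it is bounded below by $-C/\lambda$. Hence
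\[
\lambda\|v_\lambda-f\|^2+d(X_\lambda)\le C .
\]
So $v_\lambda\rightharpoonup f$ in $H^1(\Omega^b)$ as $\lambda\to\infty$, and $\lambda^2\mathcal Lj_0$ has a nonzero limit. If $j_0$ vanished on $(0,T)$, then $\mathcal Lj_0$ would decay exponentially. This is a contradiction.

\medskip\noindent\textit{Step 2: (Oscillating test functions)} Suppose that $\|\nabla(v_\ep-v)\|_{L^2((0,T)\times\Omega_\ep^+)}=o(\sqrt\ep)$ along a subsequence. Choose a slab $|y_3-1|<\eta_0<1$ which contains no solid. Let $\beta(y)$ be a smooth $Y$-periodic field supported in this slab, with mean zero on every horizontal section. For $\psi_1\in C_0^\infty((0,T)\times\Sigma)$ we test \eqref{micro} with
\[
\phi_\ep=\ep\,\mathrm{curl}\big(\psi_1\beta(x/\ep)\big),\qquad D\phi_\ep=\ep^{-1}\psi_1\,(D_y\mathrm{curl}\,\beta)(x/\ep)+O(1),
\]
and integrate in time. Since $\|\phi_\ep\|=O(\sqrt\ep)$, the inertia and force terms tend to zero. Since $\|\nabla\phi_\ep\|=O(\ep^{-1/2})$, so does $(D(v_\ep-v),D\phi_\ep)_{\Omega_\ep^+}$.

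The traction in \eqref{bulk} is bounded in $H^{2/5}$. By the standard local regularity of the Stokes traction problem at a flat boundary, $v$ is bounded in $L^2((0,T),H^{19/10})$ on $\Sigma''\times(0,H/2)$ for every $\Sigma''\Subset\Sigma$. The field $D_y\mathrm{curl}\,\beta$ is the horizontal divergence of a smooth periodic field. So \eqref{moll} gives
\[
\int_0^T(Dv,D\phi_\ep)_{\Omega^+_\ep}\,dt=O(\ep^{9/10-1/2}).
\]
The same holds for the weak limit $v_0$, so the argument also covers that case. Only the viscous term in the pores is left. By Theorem \ref{thm2} we obtain
\[
(D_y\dot W_0,D_y\mathrm{curl}\,\beta)_{Z_f}=0\qquad\text{for almost every }(t,\x).
\]

\medskip\noindent\textit{Step 3: (Unique continuation)} In the slab, let $w$ be $\dot W_0$ minus its horizontal mean for $y_3<1$, and zero for $y_3>1$. Since $\dot W_0$ is constant on $S^+$, the function $w$ is in $H^1$ and divergence free. By Step 2, $\mathrm{curl}\,\Delta w=0$; fields $\beta$ depending only on $y_3$ give no contribution. Thus $w$ is biharmonic, hence analytic, hence zero.

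So $\dot W_0$ depends only on $y_3$ near $S^+$. It is a periodic Stokes flow in $Z_f$, and therefore $\dot W_0=v_0^++(y_3-1)\xi$ near $S^+$, with a horizontal vector $\xi$. By analyticity this holds in the whole connected set $Z_f$. In particular $\jump{v_{0,3}}=0$. If $\gamma>-1$, then $\dot W_0$ is constant on $\Gamma$, which does not lie in a horizontal plane. Then $\xi=0$ and $\jump{v_0}=0$. In both cases $j_0=0$, contrary to Step 1.\qed

\section{Conclusion}\label{sec:concl}

Let us translate the limit problems into interface laws. Write $\mathsf T^\pm=(D(v_0^\pm)-p_0^\pm I)e_3$ on $\Sigma$. For $\gamma<1$ the layer carries no net force, and \eqref{bal} gives $\mathsf T^+=\mathsf T^-=:\mathsf T$. Define symmetric matrices $K(\lambda)$ for $0<\lambda\le\infty$ by
\[
K(\lambda)\xi\cdot\xi=\min\Big\{\|D_y\phi\|^2_{Z_f}+\lambda^{-1}(AD_y\phi,D_y\phi)_{Z_s}:\ \phi\in\cN,\ \jump\phi=\xi\Big\}.
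\]
For horizontal $\xi$, let $K_0\xi\cdot\xi$ be the minimum over those $\phi$ which are constant in $Z_s$. All these matrices are positive definite, because a periodic rigid motion is constant. The seven regimes are as follows.
\begin{itemize}
\item $\gamma<-1$: $\mathsf T=K(\infty)\jump{v_0}$. The solid yields freely, and the normal velocity jumps as well.
\item $\gamma=-1$: $\mathcal L\mathsf T=K(\lambda)\mathcal L\jump{v_0}$. Since $K(\lambda)e_3\cdot e_3\ge1/(c_*\lambda)$ by \eqref{flux}, the symbol is not constant, and the law has memory.
\item $-1<\gamma<1$: $\jump{v_{0,3}}=0$ and $\hat{\mathsf T}=K_0\jump{\hat v_0}$. The cells are rigid and drift with the flow.
\item $\gamma=1$: the membrane law of \cite{GN2}.
\item $1<\gamma<3$: the slip conditions of \cite{GN2} with $\hat U_0=0$, and $\mathsf T_3^+=\mathsf T_3^-$. The layer does not stretch and offers no resistance to bending.
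\item $\gamma=3$: the plate law of \cite{GN2}.
\item $\gamma>3$: the law of \cite{GN1} for a rigid layer.
\end{itemize}

The order $\sqrt\ep$ is optimal in the energy norm. We do not claim that it is optimal for the $L^2$-error of the velocity alone. Nor do we claim that $r(\gamma)$ is optimal where it is below $\frac12$; in those ranges the model of Theorem \ref{thm1} still attains $\sqrt\ep$. For $\kappa<\ep$ our estimates concern the fluid and the interface law, and not the displacement inside the solid.

\appendix
\section{Auxiliary results}

\begin{enumerate}[label=(R\arabic*)]
\item\label{Adiv} \textit{The divergence equation} \cite[Chapter III]{Ga}. On a bounded Lipschitz domain, the divergence has a bounded linear right inverse from the $L^2$-functions with mean zero to $H^1_0$, and from the $H^1_0$-functions with mean zero to $H^2_0$. In $\Omega^\pm$ and $\Omega^\pm_\ep$ the mean condition can be dropped if the solution is left free at $x_3=\pm H$, with constants independent of $\ep$. ``Correcting the divergence'' refers to this last version.

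\item\label{Adauge} \textit{The Stokes problem in a box} \cite{Da}. In a convex polyhedron, the Stokes problem with zero Dirichlet data and an $L^2$-force has its velocity in $H^2$ and its pressure in $H^1$, with the corresponding estimate.

We also use the following consequence. For $l\in\tilde H^{1/2}$, let $w$ be the Stokes flow in $\Omega^+$ which equals $le_3$ on the top and the bottom and vanishes on the lateral boundary. Then $\|w\|_{H^1}\ls\|l\|_{1/2}$ and $\|w\|\ls\|l\|$. For the second bound, let $(w',\pi')$ solve the Dirichlet problem with force $w$. Green's formula bounds $\|w\|^2$ by $C\|l\|(\|w'\|_{H^2}+\|\pi'\|_{H^1})$.

\item\label{Akmr} \textit{Symmetric systems in a rectangle.} Let $\mathcal A=A_{11}\partial_1^2+2A_{12}\partial_1\partial_2+A_{22}\partial_2^2$ have constant real symmetric coefficient matrices and a positive definite symbol. In an angle less than $\pi$, the Dirichlet pencil of $\mathcal A$ has no eigenvalue $\lambda$ with $|\mathrm{Re}\,\lambda|\le1$ \cite[Section 8.6]{KMR}. By Kondratiev's theorem \cite{Ko}, $w\in H^1_0(\Sigma)$ and $\mathcal Aw\in L^2(\Sigma)$ imply $\|w\|_{H^2}\ls\|\mathcal Aw\|$. The operator of the form $Q((Dw,0),(D\hat\Psi,0))$ is of this type, by the symmetry and positivity of $Q$.

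\item\label{Alm} \textit{Traces} \cite[Chapter 1, Theorem 3.2]{LM}. The map $w\mapsto(w(0),\partial_3w(0))$ from $L^2((0,H),\tilde H^2)\cap H^2((0,H),L^2)$ to $\tilde H^{3/2}\times\tilde H^{1/2}$ has a bounded right inverse. This function space embeds into $H^1((0,H),\tilde H^1)$.

\item\label{Akorn} \textit{Korn inequalities.} Rectangular blocks of solid cells, and of fluid cells, are connected Lipschitz domains, so Korn's inequality holds on them. If $w\in H^1(\Omega^{M,s}_\ep)^3$ vanishes on the lateral boundary, then $\|\hat w\|_{M,s}\ls\|Dw\|_{M,s}$ \cite[Theorem 2]{GJN2}.

If $\cM E=0$, then $(E'\bar y-\tilde y_3E''\bar y,\frac12E''\bar y\cdot\bar y)+\chi E$ is a rigid motion of the connected periodic solid. Its growth in $\bar y$ forces $E''=0$ and then $E'=0$. Hence $Q$ is positive definite.

\item\label{Api} \textit{Elastic extension.} For $\phi\in\cV_\ep$ let $\Pi\phi$ minimize $k_\ep$ among the elements of $\cV_\ep$ which equal $\phi$ in the fluid. Then $k_\ep(\Pi w,\phi)=k_\ep(w,\Pi\phi)$, $k_\ep(\Pi\phi)\le k_\ep(\phi)$, and
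\[
\tn\phi\ls d_\ep(\phi)^{1/2}+\|\ep D\phi\|_{M,s},\qquad\tn{\Pi\phi}\ls d_\ep(\phi)^{1/2}.
\]
The first two statements hold because $\Pi$ is a $k_\ep$-orthogonal projection. For the first inequality, rescale $\|\phi\|_{H^1(Z)}\ls\|D\phi\|_Z+\|\phi\|_{S^+}$, sum over the cells, and use the trace and Korn inequalities in the bulk. The same argument in $Z_f$ gives $\|\phi\|_{M,f}+\|\ep\nabla\phi\|_{M,f}\ls d_\ep(\phi)^{1/2}$.

The rescaled solids $\ep^{-1}\Omega_\ep^{M,s}$ have only finitely many local configurations, so they are uniformly Lipschitz. We can therefore extend $\phi$, which is zero for $\x\notin\Sigma$, from the complement of the solid in $\R^2\times(-\ep,\ep)$ into the solid, with a uniform bound in the rescaled $H^1$-norm. The extension is a competitor for $\Pi\phi$. Hence $\|\ep D\Pi\phi\|_{M,s}\ls d_\ep(\phi)^{1/2}$, and the second inequality follows from the first.
\end{enumerate}

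\begin{thebibliography}{99}
\bibitem{CH} J.~Casado-D\'iaz and A.~R. Hormigo-Molina. Memory effects in the homogenization of a viscous fluid containing small elastic particles. arXiv:2610.23819, 2026.
\bibitem{CHM} S.~N. Chandler-Wilde, D.~P. Hewett, and A.~Moiola. Interpolation of Hilbert and Sobolev spaces: quantitative estimates and counterexamples. \emph{Mathematika}, 61:414--443, 2015.
\bibitem{CV} K.~Cherednichenko and I.~Vel\v{c}i\'c. Sharp operator-norm asymptotics for thin elastic plates with rapidly oscillating periodic properties. arXiv:1802.02639.
\bibitem{CKS} S.~Cooper, I.~Kamotski, and V.~P. Smyshlyaev. Uniform asymptotics for a family of degenerating variational problems and error estimates in homogenisation theory. Preprint, 2023.
\bibitem{Da} M.~Dauge. Stationary Stokes and Navier-Stokes systems on two- or three-dimensional domains with corners. Part I. \emph{SIAM J. Math. Anal.}, 20:74--97, 1989.
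\bibitem{GJN1} M.~Gahn, W.~J\"ager, and M.~Neuss-Radu. Derivation of Stokes-plate-equations modeling fluid flow interaction with thin porous elastic layers. \emph{Appl. Anal.}, 101:4319--4348, 2022.
\bibitem{GJN2} M.~Gahn, W.~J\"ager, and M.~Neuss-Radu. Two-scale tools for homogenization and dimension reduction of perforated thin layers. arXiv:2112.00559.
\bibitem{GLP} M.~Gahn, T.~Lochner, and M.~A. Peter. Effective elastic wave transmission through a periodically voided interface. arXiv:2603.26161, 2026.
\bibitem{GN1} M.~Gahn and M.~Neuss-Radu. Effective interface laws for fluid flow and solute transport through thin reactive porous layers. \emph{J. Evol. Equ.}, 25(2), 2025.
\bibitem{GN2} M.~Gahn and M.~Neuss-Radu. Effective interface laws of Navier-slip-type involving the elastic displacement for Stokes flow through a thin porous elastic layer. arXiv:2508.04607, 2025.
\bibitem{Ga} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}. Springer, 2nd edition, 2011.
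\bibitem{GM} R.~P. Gilbert and A.~Mikeli\'c. Homogenizing the acoustic properties of the seabed: Part I. \emph{Nonlinear Anal.}, 40:185--212, 2000.
\bibitem{Gr} G.~Griso. Error estimate and unfolding for periodic homogenization. \emph{Asymptot. Anal.}, 40:269--286, 2004.
\bibitem{GKOS} G.~Griso, L.~Khilkova, J.~Orlik, and O.~Sivak. Homogenization of perforated elastic structures. \emph{J. Elasticity}, 141:181--225, 2020.
\bibitem{JM} W.~J\"ager and A.~Mikeli\'c. On the interface boundary condition of Beavers, Joseph, and Saffman. \emph{SIAM J. Appl. Math.}, 60:1111--1127, 2000.
\bibitem{Kn} J.~Knoch, P.~Italiano, M.~Gahn, C.~Gr\"aser, and M.~Neuss-Radu. Numerical investigation of a homogenized model with effective interface conditions for Stokes flow through porous membranes. arXiv:2609.37068, 2026.
\bibitem{Ko} V.~A. Kondratiev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.
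\bibitem{KMR} V.~A. Kozlov, V.~G. Maz'ya, and J.~Rossmann. \emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}. American Mathematical Society, 2001.
\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.
\bibitem{SP} E.~Sanchez-Palencia. \emph{Non-Homogeneous Media and Vibration Theory}. Springer, 1980.
\bibitem{Sa} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152:176--201, 1998.
\bibitem{ZP} V.~V. Zhikov and S.~E. Pastukhova. On operator estimates for some problems in homogenization theory. \emph{Russ. J. Math. Phys.}, 12:515--524, 2005.
\end{thebibliography}

\end{document}
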